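\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{rema}[prop]{Remark}
\newcommand{\CP}{\mathbb{CP}}

\begin{document}

\title{A Short Proof of Boundedness and Continuity for Degenerate Monge-Amp\`ere Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note gives a short proof of the following theorem, which contains the main result of Z.~Zhang's paper \cite{Zh}.

\begin{theo}\label{main}
Let $X$ be a closed connected K\"ahler manifold of dimension $n\geqslant 2$ with a smooth volume form $\Omega$. Let $F:X\to\CP^N$ be holomorphic with $\dim F(X)=n$, and put $\omega=F^*\omega_M$, where $\omega_M$ is a K\"ahler form defined near $F(X)$. Given $p>1$ and $0\leqslant f\in L^p(X)$ with $\int_Xf\Omega=\int_X\omega^n$, consider the equation
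\begin{equation}\label{MA}
(\omega+\sqrt{-1}\partial\bar\partial u)^n=f\Omega,\qquad u\in PSH_\omega(X)\cap L^\infty(X).
\end{equation}

(1) Every solution with $\sup_Xu=0$ satisfies
$$\|u\|_{L^\infty}\leqslant C\|f\|_{L^p}^{1/(2n)}\leqslant C'\|f\|_{L^p}^n,$$
where $C$ and $C'$ depend only on $p$ and the fixed data $X,\Omega,F,\omega_M$.

(2) A solution exists.

(3) The solution is unique up to an additive constant, and it is continuous.
\end{theo}

In \cite{Zh}, part (3) is stated for locally birational $F$; the proof below has no use for that hypothesis. The equation is understood in the sense of Bedford and Taylor. The second inequality in (1) is automatic, because the mass condition bounds $\|f\|_{L^p}$ from below. We may and do assume $p<\infty$.\\

What is offered here is the proof, not the statement. For K\"ahler $\omega$ the theorem is due to Ko\l odziej \cite{Ko}. Parts (1) and (2) were obtained independently in \cite{EGZ}, and there are now proofs of (1) without capacities, by Guo, Phong and Tong \cite{GPT} and by Guedj and Lu \cite{GL}; see also \cite{DZZ}.

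Continuity is the part that has remained long. Zhang's argument was written out by Dinew and Zhang \cite{DZ}. Cho and Choi \cite{CC} extended it to all locally irreducible compact K\"ahler spaces, and Dang \cite{Da} recently gave a capacity-free version in the Hermitian setting. These proofs have three ingredients:

i) the theorems of Forn\ae ss and Narasimhan \cite{FN} on extending and smoothing plurisubharmonic functions on singular spaces, which come from the study of the Levi problem;

ii) a local version of the $L^\infty$ estimate near the singularities;

iii) Ko\l odziej's two-stage choice of a worst point of discontinuity, followed by a Hartogs-type lemma.

\noindent For classes in the real N\'eron--Severi space there is another route, through the global extension theorem of \cite{CGZ}; see \cite{GGZ}.

We dispense with all of these. A single maximum point replaces iii), and ii) is not needed. In place of i) we average over the sheets of a finite projection and convolve in a ball of $\mathbb C^n$. The only existence theorem we quote is Yau's, for smooth nondegenerate data.

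\begin{rema}
Several ideas are borrowed. Section 3 is a stripped-down form of the auxiliary equation method of \cite{GPT}. It ends with a differential inequality instead of an iteration, a classical device that also closes the proof in \cite{GL}. The passage to the limit in Section 4 follows \cite{Ko}, and the uniqueness argument is B\l ocki's \cite{Bl}. Lemma \ref{stab} is a qualitative form of the stability estimate of \cite{EGZ}, proved with an auxiliary solution as in \cite{Da}. The plan of contradicting stability by a local competitor is Ko\l odziej's. Sums of plurisubharmonic functions over the fibres of a finite map are classical (see \cite{De}); as far as we recall, such sums and an induction over singular sets also occur inside \cite{FN}. The step we have not seen elsewhere is the direct use of the average as the competitor, in Section 5.3.
\end{rema}

\section{Idea of the Proof and Preparation}

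\subsection{Idea of the Proof}

For the estimate, we move all the Monge-Amp\`ere mass onto a sublevel set of $u$ and solve the resulting equation. If the set has mass $m$, a multiple of size $m^{1/n}$ of the new solution is a barrier for $u$. Only integral bounds on the barrier are used, and these are unaffected by the degeneracy of $\omega$.

For continuity, we would like to approximate $u$ from above by smooth plurisubharmonic functions near a point of discontinuity. The average over the $\nu$ sheets of a projection to $\mathbb C^n$ is easy to smooth, but it does not approximate $u$. However, it exceeds $u$ by at most $1-1/\nu$ times the local oscillation. At a well chosen point this fixed gain is enough.

\subsection{Preparation}

Write $dd^c=\sqrt{-1}\partial\bar\partial$, $\theta_u=\theta+dd^cu$ and $V=\int_X\omega^n>0$, and abbreviate plurisubharmonic to psh. Fix a K\"ahler form $\omega_X$. Besides elementary facts on analytic sets and finite maps, we use the following standard results.\\

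(a) \emph{Yau's theorem} \cite{Ya}. If $\theta$ is K\"ahler and $h>0$ is smooth with $\int_Xh\Omega=\int_X\theta^n$, there is a smooth $\psi$ with $\theta_\psi>0$, $\theta_\psi^n=h\Omega$ and $\sup_X\psi=0$.

(b) \emph{Integrability} \cite{GZ}. For each $r<\infty$, the $(\omega+\omega_X)$-psh functions with supremum $0$ form a bounded subset of $L^r(X)$.

(c) \emph{Bedford--Taylor calculus} \cite{BT,GZ}. Let $\theta\geqslant0$ be smooth and closed, and let $u,v$ be bounded and $\theta$-psh. The measure $\theta_u^n$ has mass $\int_X\theta^n$ and is weakly continuous along uniformly bounded monotone sequences. Integration by parts and the Cauchy--Schwarz inequality are valid for such functions. If $\theta_u^n$ and $\theta_v^n$ both dominate a measure, then so does $\theta_{\max(u,v)}^n$. Finally, the comparison principle holds:
$$\int_{\{u<v\}}\theta_v^n\leqslant\int_{\{u<v\}}\theta_u^n.$$

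Constants $C$ depend only on $p$ and the fixed data.

\section{A Priori $L^\infty$ Estimate}

It will be enough to treat smooth solutions, uniformly in the background form.

\begin{prop}\label{est}
Let $\theta=\omega+\epsilon\omega_X$ with $0<\epsilon\leqslant1$. If $u$ is smooth, $\theta_u>0$, $\theta_u^n=g\Omega$ and $\sup_Xu=0$, then $\|u\|_{L^\infty}\leqslant C\|g\|_{L^p}^{1/(2n)}$.
\end{prop}

\begin{proof}
Put $\mu=g\Omega$ and $I=-\min_Xu$. The total mass $V_\theta$ of $\mu$ lies in $[V,C]$. Define
$$E_s=\{u\leqslant-s\},\qquad m(s)=\mu(E_s),\qquad \Phi(s)=\int_X(-u-s)_+\,d\mu=\int_s^\infty m(r)\,dr.$$
Fix $s\in(0,I)$, so that $m(s)<V_\theta$, and take any $t\in(0,1)$ with $t^nV_\theta>m(s)$. Choose a smooth cutoff $\chi\geqslant0$, equal to $1$ on the compact set $E_s$, with $\int_X\chi\,d\mu<t^nV_\theta$. By (a) we can solve
$$\theta_\psi^n=(t^{-n}\chi g+c)\,\Omega,\qquad\sup_X\psi=0,$$
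where the constant $c>0$ is determined by the total mass.

At a minimum point of $u-t\psi$ we have $\theta_u\geqslant(1-t)\theta+t\theta_\psi\geqslant t\theta_\psi$, hence $g\geqslant\chi g+t^nc$. This point therefore lies outside $E_s$. Since $\psi\leqslant0$, the minimum is greater than $-s$, and so
$$(-u-s)_+\leqslant-t\psi\quad\text{on }X.$$
By H\"older's inequality and (b), $\|\psi\|_{L^{2n}(\mu)}\leqslant C\|g\|_{L^p}^{1/(2n)}$. Integrating over $E_s$ gives $\Phi(s)\leqslant Ct\,\|g\|_{L^p}^{1/(2n)}m(s)^{1-1/(2n)}$. Now let $t$ decrease to $(m(s)/V_\theta)^{1/n}$:
\begin{equation}\label{ode}
\Phi(s)\leqslant A\,m(s)^{1+1/(2n)},\qquad A=C\|g\|_{L^p}^{1/(2n)}.
\end{equation}
The function $\Phi$ is Lipschitz and positive on $[0,I)$, with $\Phi'=-m$ almost everywhere. With $\delta=1/(2n+1)$, inequality (\ref{ode}) reads $(\Phi^\delta)'\leqslant-\delta A^{\delta-1}$. Integrating, and using (\ref{ode}) again as $s\to0$, we get
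$$I\leqslant\delta^{-1}A^{1-\delta}\Phi(0)^\delta\leqslant(2n+1)\,A\,V_\theta^{1/(2n)}.\qedhere$$
\end{proof}

\section{Existence and Uniqueness of the Bounded Solution}

\subsection{Existence}

Let $\theta_j=\omega+\epsilon_j\omega_X$ with $1\geqslant\epsilon_j\downarrow0$. Choose smooth $f_j>0$ with $\int_Xf_j\Omega=\int_X\theta_j^n$ and $f_j\to f$ both in $L^p$ and almost everywhere. Let $u_j$ be the solution given by (a) for $\theta_j$ and $f_j$. By Proposition \ref{est}, the $\theta_j$-psh functions $\hat u_j=(\sup_{k\geqslant j}u_k)^*$ decrease to an $\omega$-psh function $u$ with
\begin{equation}\label{bound}
-C\|f\|_{L^p}^{1/(2n)}\leqslant u\leqslant0.
\end{equation}
For $k\geqslant j$ we have $(\theta_j+dd^cu_k)^n\geqslant f_k\Omega$. Hence (c) gives
$$(\theta_j+dd^c\hat u_j)^n\geqslant\Bigl(\inf_{k\geqslant j}f_k\Bigr)\Omega.$$
In the limit $\omega_u^n\geqslant f\Omega$, and equality holds because both sides have mass $V$. This proves (2). The bound (\ref{bound}) persists when we replace $u$ by $u-\sup_Xu$, so (1) will follow from uniqueness.

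\subsection{Uniqueness}

Let $u,v$ be two solutions. Put $h=u-v$, $\varphi=(u+v)/2$, and
$$I_k=\int_Xdh\wedge d^ch\wedge\omega^k\wedge\omega_\varphi^{n-1-k},\qquad0\leqslant k\leqslant n-1.$$
We have
$$0=\int_Xh\,(\omega_v^n-\omega_u^n)=\sum_{i=0}^{n-1}\int_Xdh\wedge d^ch\wedge\omega_u^i\wedge\omega_v^{n-1-i}.$$
Each term is nonnegative, so each vanishes, and $I_0=0$. Suppose $I_k=0$ with $k\leqslant n-2$, and let $S=\omega^k\wedge\omega_\varphi^{n-2-k}$. Integration by parts gives
$$I_{k+1}-I_k=-\int_Xdh\wedge d^ch\wedge dd^c\varphi\wedge S=\int_Xdh\wedge d^c\varphi\wedge(\omega_v-\omega_u)\wedge S.$$
Since $\omega_u,\omega_v\leqslant2\omega_\varphi$, Cauchy--Schwarz bounds the right side by a finite multiple of $I_k^{1/2}=0$. By induction $I_{n-1}=0$. Thus $dh=0$ almost everywhere on $\{\omega>0\}$. This set is the complement of a proper analytic subset, so it is connected and of full measure. Therefore $h$ is constant.

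\section{Stability and Continuity}

From now on $u$ is a solution of (\ref{MA}).

\subsection{Stability}

\begin{lemm}\label{stab}
Let $v_j$ be $\omega$-psh functions with $|v_j|\leqslant M$. If the volume of $E_j=\{v_j>u\}$ tends to $0$, then $\limsup_j\sup_X(v_j-u)\leqslant0$.
\end{lemm}

\begin{proof}
Fix $t\in(0,1)$. Since $\|\mathbf 1_{E_j}f\|_{L^p}\to0$, for large $j$ there is a constant $c_j>0$ such that $t^{-n}\mathbf 1_{E_j}f+c_j$ has integral $V$ and $L^p$ norm at most $C$, with $C$ independent of $t$. Section 4.1 provides a solution $\psi$ for this density with $-C\leqslant\psi\leqslant0$.

Put $w=(1-t)v_j+t(\psi-M)$. Then $w\leqslant v_j$, so $\{u<w\}\subset E_j$. On $E_j$ we have $\omega_w^n\geqslant t^n\omega_\psi^n=\omega_u^n+t^nc_j\Omega$. By the comparison principle $\{u<w\}$ has volume zero, so it is empty. Hence $v_j-u\leqslant v_j-w\leqslant t(2M+C)$ for large $j$, and $t$ was arbitrary.
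\end{proof}

\subsection{Averaging over a Finite Projection}

Compose $F$ with a linear projection whose centre misses $F(X)$ and has dimension $N-n-1$.\footnote{If $N=n$, take $G=F$.} The projection is finite on $F(X)$, so we get a surjective map $G:X\to\CP^n$, and $G^*\omega_{FS}\leqslant C\omega$. Let $\Delta$ be the set of its critical values, a proper analytic subset. Take the Stein factorization
$$G:\ X\xrightarrow{\ \sigma\ }Y\xrightarrow{\ \pi\ }\CP^n.$$
The points of the normal compact space $Y$ are the connected components of the fibres of $G$, and $\pi$ is finite and open \cite{GR}.

The map $F$ is constant on each fibre of $\sigma$, so near such a fibre $\omega$ has a potential that is constant on it. By the maximum principle, every $c\omega$-psh function ($c\geqslant0$) is constant on the fibres of $\sigma$, and so descends to an upper semicontinuous function on $Y$. We identify functions on $Y$ with their pullbacks, and \emph{psh always refers to the pullback to $X$}.

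Let $\kappa(z)$ be the number of points in $\pi^{-1}(z)$. We need two standard properties.\\

(d) If $B$ is a small ball centred at $z_0$, then $\pi^{-1}(B)$ is a disjoint union of $\kappa(z_0)$ open sets, one around each point of $\pi^{-1}(z_0)$, and they shrink to these points with $B$. Each of them maps properly onto $B$. Over $B\setminus\Delta$ it is an unramified covering, whose degree does not depend on $B$.

(e) Each set $\{\kappa<k\}$ is algebraic. Indeed, for $h$ holomorphic on $\pi^{-1}(B)$, the coefficients of $P_h(z,T)=\prod_{\pi(y)=z}(T-h(y))$ extend holomorphically across $\Delta$, and the roots at any $z$ are the values of $h$ on $\pi^{-1}(z)$. Since $\pi^{-1}(B)$ is Stein, $\kappa(z)<k$ exactly when every $P_h(z,\cdot)$ has fewer than $k$ distinct roots. This is a polynomial condition on the coefficients, so Chow's theorem applies.

\begin{lemm}\label{avg}
Let $U$ be the open set in (d) around a point $y_0\in\pi^{-1}(z_0)$, and let $\nu$ be its degree. For every bounded psh function $\varphi$ on $U$ there is a psh function $\tau$ on $B$ such that $\tau(z_0)\geqslant\varphi(y_0)$ and
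\begin{equation}\label{upper}
\tau(\pi(y))\leqslant\frac1\nu\,\varphi(y)+\Bigl(1-\frac1\nu\Bigr)\max_{y'\in U,\ \pi(y')=\pi(y)}\varphi(y'),\qquad y\in U.
\end{equation}
\end{lemm}

\begin{proof}
For $z\in B\setminus\Delta$, let $\tau(z)$ be the average of $\varphi$ over the $\nu$ points of $U$ above $z$. This function is bounded and psh, so taking upper limits extends it to a psh function on $B$. As $z\to\pi(y)$, the points above $z$ accumulate only on the fibre through $y$, by properness, and one of them tends to $y$, by openness. Upper semicontinuity of $\varphi$ now gives (\ref{upper}).

Take a line $\ell=z_0+\mathbb Ce$ not contained in $\Delta$. The closure of the part of $\sigma^{-1}(U)$ above $\ell\setminus\Delta$ is an analytic curve, whose normalization is a $\nu$-sheeted branched covering of $\ell\cap B$. Near $z_0$ this covering consists of holomorphic discs $\gamma_i$ in $X$ with
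$$G(\gamma_i(\zeta))=z_0+\zeta^{m_i}e,\qquad\sigma(\gamma_i(0))=y_0,\qquad\sum_im_i=\nu.$$
The mean of $\tau$ over a small circle in $\ell$ around $z_0$ is thus a convex combination of circle means of the subharmonic functions $\varphi\circ\gamma_i$. Each of these means is at least $\varphi(y_0)$. As $\tau$ is upper semicontinuous, $\tau(z_0)\geqslant\varphi(y_0)$.
\end{proof}

\subsection{Continuity}

Let $u_*$ be the lower semicontinuous regularization of $u$ on $Y$. Suppose that the set $D=\{u>u_*\}$ of points of discontinuity is not empty.\\

\emph{Step 1: choice of a point.} Let $k$ be the maximum of $\kappa\circ\pi$ on $D$, attained at $y_1$. By (e), some homogeneous polynomial $Q$ vanishes on $\{\kappa<k\}$ but not at $\pi(y_1)$. Using the Fubini--Study norm, put $\chi=\eta\log\|Q\|\circ\pi-L$. We take $\eta>0$ small and $L$ large, so that $\chi$ is $\frac12\omega$-psh and $\chi\leqslant u$. For small $t>0$, the function
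$$\varphi=(1-2t)u+2t\chi$$
is $(1-t)\omega$-psh and satisfies $\varphi\leqslant u$ and $\varphi(y_1)>u_*(y_1)$. Fix such a $t$.

The upper semicontinuous function $\varphi-u_*$ attains its maximum $a>0$ at some point $y_0$. Put $z_0=\pi(y_0)$. Then $y_0\in D$ and $Q(z_0)\neq0$, so $\kappa(z_0)=k$. Take $B$, $U$ and $\nu$ as in Lemma \ref{avg}, with $Q\neq0$ on $\overline B$. Each of the $k$ open sets in (d) has a point above every $z\in B$. By the maximality of $k$,
\begin{equation}\label{alone}
\text{each $y\in U\cap D$ is the only point of $U$ above $\pi(y)$.}
\end{equation}

\emph{Step 2: the average.} Near $F(y_0)$, the form $\omega_M$ has a smooth potential that vanishes at $F(y_0)$ and is positive elsewhere: subtract from any potential the pluriharmonic part of its second order Taylor polynomial. For small $B$, its pullback $\rho$ is defined on $U$ and positive on $U\setminus\{y_0\}$. The functions
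$$\tilde u=u+\rho,\qquad\tilde\varphi=\varphi+(1-t)\rho$$
are bounded and psh on $U$. They satisfy $\tilde\varphi\leqslant\tilde u$ and $\tilde\varphi-\tilde u_*\leqslant a-t\rho$, and $\tilde\varphi(y_0)-\tilde u_*(y_0)=a$. As $B$ shrinks, $\sup_U\tilde\varphi-\inf_U\tilde u$ tends to $a$. So we can assume that
$$b:=\Bigl(1-\frac1\nu\Bigr)\Bigl(\sup_U\tilde\varphi-\inf_U\tilde u\Bigr)<a.$$
Apply Lemma \ref{avg} to $\tilde\varphi$ and put $w=\tau\circ\pi$. Then
\begin{equation}\label{three}
w(y_0)\geqslant\tilde u_*(y_0)+a,\qquad w\leqslant\tilde u+b,\qquad w\leqslant\tilde u_*+\max(b,\,a-t\rho).
\end{equation}
The first inequality is $\tau(z_0)\geqslant\tilde\varphi(y_0)$. The second follows from (\ref{upper}) and $\tilde\varphi\leqslant\tilde u$. Outside $D$, the third follows from the second, because $\tilde u=\tilde u_*$ there. On $D$ it holds because (\ref{alone}) and (\ref{upper}) give $w\leqslant\tilde\varphi$.\\

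\emph{Step 3: the contradiction.} Take a smaller concentric ball $B'$ and put $U'=U\cap\pi^{-1}(B')$. Since $\partial U'$ is compact and misses $y_0$, we can choose $c\in(b,a)$ with $c>a-t\rho$ on $\partial U'$. Convolution gives smooth psh functions $\tau_j$ decreasing to $\tau$ near $\overline{B'}$. Put $w_j=\tau_j\circ\pi$.

The sets $\{w_j-c<\tilde u_*\}$ are open and increasing, and they cover $\partial U'$ by the third inequality in (\ref{three}). So for large $j$ we have $w_j-c-\rho<u$ near $\partial U'$. Therefore
$$v_j=\begin{cases}\max(u,\ w_j-c-\rho)&\text{on }U',\\ u&\text{elsewhere}\end{cases}$$
defines a uniformly bounded sequence of $\omega$-psh functions on $X$. By the second inequality in (\ref{three}), the sets $\{v_j>u\}$ decrease to the empty set. Lemma \ref{stab} then gives $\sup_X(v_j-u)\to0$. But $w_j$ is continuous, so the first inequality in (\ref{three}) gives
$$\sup_X(v_j-u)\geqslant w_j(y_0)-c-\tilde u_*(y_0)\geqslant a-c>0.$$
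This contradiction shows that $u$ is continuous on $Y$, and hence on $X$. Theorem \ref{main} is proved.\qed

\section{Application}

We recall the case that motivated \cite{Zh}. Let $X$ be projective with $K_X$ nef and big. By the base point free theorem, some system $|mK_X|$ defines a map $F$ as in Theorem \ref{main}. Choose for $\omega_M$ the multiple of $\omega_{FS}$ for which $\omega$ represents the canonical class, and choose $\Omega$ with ${\rm Ric}\,\Omega=-\omega$. Any bounded $\omega$-psh solution of the K\"ahler-Einstein equation $\omega_u^n=e^u\Omega$ solves (\ref{MA}) with the bounded density $f=e^u$. It is therefore continuous on all of $X$.

\end{document}
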